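\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\begin{center}
{\Large\bfseries Freeness of Arrangements with Real Characteristic Roots\par}
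\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a converse to Terao's factorization theorem in high rank, over
every field. Suppose that the localizations of an arrangement of rank at
most \(\tau(\tau-1)\) are free and that their positive exponents lie in a
common set of \(\tau\ge3\) integers, of any size. Then the arrangement is
free if and only if the characteristic polynomial of every localization
has only real roots. The same criterion holds, with the rank bound
\(r^3/2\) and no assumption on exponents, if for a single \(r\ge4\) every
rank-\(r\) flat has fewer elements than \(M(K_{r+1})\). It follows that
Terao's conjecture has only finitely many minimal counterexamples in each
minor-closed class of matroids that omits a line and a graphic matroid.

The proof combines a filtration of the logarithmic \(1\)-forms, indexed by
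flats, with the Evans--Griffith order ideal theorem. The filtration also
shows that each exponent \(d\) of a free arrangement already occurs on a
round flat of rank at most \(d\).
\end{abstract}

\section{Introduction}

Let \(\A\) be a finite central arrangement over a field. If \(\A\) is
free, then so are its localizations, and Terao's factorization theorem
\cite{terao} says that their characteristic polynomials have nonnegative
integer roots. These conditions do not imply freeness. Terao's conjecture
\cite[Conjecture 4.138]{orlik-terao} asks whether, over a fixed field,
freeness is nevertheless a property of the underlying matroid. In rank
three it holds for at most fourteen lines in every characteristic
\cite{barakat-kuehne} and for at most twenty complex lines \cite{twenty},
but Tsujie has disproved it over \(\FF_{121}\) \cite{tsujie}. The stronger
conjecture on generic splitting types fails over \(\mathbb C\) \cite{aas}.
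Thus no criterion in terms of the matroid alone works in general, and one
would like to know whether the failure is confined to small rank.

For some classes of matroids the answer is known. A graphic arrangement is
free exactly when its graph is chordal. Liang and Wang extended this to
regular matroids, for which freeness is equivalent to supersolvability
\cite{liang-wang}. Their proof rests on Seymour's decomposition theorem
and on the theorem of Kung and Royle that a simple cographic matroid with
integer characteristic roots is supersolvable \cite{kung-royle}. Zhang and
Dong showed that real roots suffice in the last statement
\cite{zhang-dong}. For general arrangements, the known partial converses
to the factorization theorem assume the freeness of an auxiliary object,
such as a Ziegler restriction \cite{yoshinaga,abe-yoshinaga} or a deletion
\cite{abe}.

We show that, beyond an explicit rank, real roots are all that is needed.
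Call \(\A\) \emph{hereditarily real-rooted} if the characteristic
polynomial of every localization of \(\A\), including \(\A\) itself, has
only real roots. This is a property of the underlying matroid.

\begin{theorem}
\label{thm:main}
Let \(\A\) be a finite central arrangement over any field, and let
\(\Sigma\) be a set of \(\tau\ge3\) positive integers. Suppose that every
localization of \(\A\) of rank at most \(\tau(\tau-1)\) is free and has
its positive exponents in \(\Sigma\). The following are equivalent.
\begin{enumerate}
\item \(\A\) is free.
\item \(\A\) is hereditarily real-rooted.
\end{enumerate}
When they hold, the positive exponents of all localizations lie in
\(\Sigma\).
\end{theorem}

The rank bound involves the number of distinct exponents and not their
size. Our second result replaces the assumption on exponents by a density
condition in a single rank. The threshold is the size of the cycle matroid
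\(M(K_{r+1})\).

\begin{theorem}
\label{thm:sparse}
Let \(\A\) be a finite central arrangement over any field. Suppose that,
for some \(r\ge4\), every flat of rank \(r\) has fewer than
\(\binom{r+1}{2}\) elements. The following are equivalent.
\begin{enumerate}
\item \(\A\) is free.
\item \(\A\) is hereditarily real-rooted, and its localizations of rank at
most \(r^3/2\) are free.
\end{enumerate}
\end{theorem}

By a theorem of Geelen and Whittle \cite{geelen-whittle}, the hypothesis
of Theorem~\ref{thm:sparse} holds throughout any minor-closed class that
omits some line \(U_{2,k}\) and some graphic matroid. In every such class,
Terao's conjecture in all ranks is therefore equivalent to the conjecture
for a finite list of matroids (Corollary~\ref{cor:minor}).

There are two ingredients. The first is a filtration of the module of
logarithmic \(1\)-forms whose factors are Cohen--Macaulay modules indexed
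by flats. It is in the spirit of Yuzvinsky's lattice sheaves
\cite{yuzvinsky} and of the complexes of Brandt--Terao
\cite{brandt-terao} and DiPasquale \cite{dipasquale}, which are built from
derivations. We show that only special flats contribute to it. A flat is
\emph{round} if it is not the union of two proper subflats.

\begin{theorem}
\label{thm:round}
Let \(\A\) be free, and let \(d\) be a positive exponent of one of its
localizations. There are round flats
\(F_1\subset\cdots\subset F_m\), with \(1\le m\le d\), such that
\[
 \rk F_i=i,\qquad |F_i|\ge\binom{i+1}{2}\qquad(1\le i\le m),
\]
and \(d\) is an exponent of the localization at \(F_m\).
\end{theorem}

For graphic arrangements the round flats are the cliques, and
Theorem~\ref{thm:round} recovers the equality of the chromatic number and
the clique number of a chordal graph.

The second ingredient is a splitting criterion for vector bundles of rank
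at most \(\ell-1\) on \(\mathbb P^{\ell-1}\)
(Proposition~\ref{prop:split}). In our situation real roots force the
module of logarithmic forms to have the Hilbert series of a free module.
Generators and relations of equal degree could still cancel in this
series. We exclude such cancellation by applying the order ideal theorem
of Evans and Griffith one degree at a time.

These results do not decide Terao's conjecture in characteristic zero.
They leave the small ranks open, and they do not reach dense arrangements,
such as Dowling arrangements, in which the number of distinct exponents
grows as fast as the rank. We do not know whether the rank bounds are of
the right order. Some assumption in small rank is necessary, by Tsujie's
example.

Section~\ref{sec:prelim} collects notation and quoted results.
Section~\ref{sec:forms} constructs the filtration and proves
Theorem~\ref{thm:round}. Section~\ref{sec:syz} proves the splitting
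criterion. Section~\ref{sec:main} proves Theorems~\ref{thm:main}
and~\ref{thm:sparse}. Section~\ref{sec:cons} gives the applications to
Terao's conjecture and ends with a family of nonsupersolvable examples.

\section{Preliminaries}
\label{sec:prelim}

We follow \cite{oxley} for matroids and \cite{orlik-terao} for
arrangements. Let \(V\) be an \(\ell\)-dimensional vector space over a
field \(\KK\), let \(S=\operatorname{Sym}(V^*)=\KK[x_1,\ldots,x_\ell]\),
and let \(S_+\) be the ideal generated by the variables. An
\emph{arrangement} \(\A\) is a finite set of linear hyperplanes
\(H=\ker\alpha_H\) in \(V\). The forms \(\alpha_H\) define a simple
matroid \(M(\A)\) with ground set \(E=\A\). We write \(\mu\) for the
M\"obius function of its lattice of flats. The arrangement is
\emph{essential} if \(\rk E=\ell\).

A flat \(F\), viewed as an arrangement in \(V\), is the
\emph{localization} \(\A_F\). It is \emph{proper} if \(F\ne E\). Its
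characteristic polynomial is
\[
 \chi(\A_F,t)=\sum_{G\subseteq F}\mu(\varnothing,G)\,t^{\ell-\rk G},
\]
where the sum runs over flats. Write \(R(F)\) for the multiset of its
\(\ell\) complex roots, and \(m_d(F)\) for the multiplicity of \(d\) in
\(R(F)\).

\begin{definition}
For a flat \(F\), put
\[
 D_F=\{\theta\in\operatorname{Der}_{\KK}(S):
       \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in F\},
 \qquad \Omega_F=\operatorname{Hom}_S(D_F,S).
\]
We regard \(\Omega_F\) as a module of rational \(1\)-forms, the
\emph{logarithmic \(1\)-forms} of \(\A_F\). The grading gives degree zero
to \(\partial/\partial x_i\) and to \(dx_i\). The arrangement \(\A_F\) is
\emph{free} if \(D_F\) is free, and its \emph{exponents}
\(e_1,\ldots,e_\ell\) are then the degrees of a homogeneous basis. We call
\(\A\) \emph{locally free} if all its proper localizations are free.
\end{definition}

Both \(D_F\) and \(\Omega_F\) are reflexive, so one is free exactly when
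the other is. In that case \(\Omega_F\) has a basis in degrees
\(-e_1,\ldots,-e_\ell\). Localizations of free arrangements are free
\cite[Theorem 4.37]{orlik-terao}. Terao's factorization theorem, valid
over every field \cite{terao}, states that the exponents of a free
\(\A_F\) form the multiset \(R(F)\).

We use three immediate properties of the modules \(\Omega_F\). First,
\(G\subseteq F\) implies \(\Omega_G\subseteq\Omega_F\). Second, for a
prime ideal \(\fp\) of \(S\), the set
\(F(\fp)=\{H:\alpha_H\in\fp\}\) is a flat of rank at most
\(\height\fp\), and
\begin{equation}
 (\Omega_F)_{\fp}=(\Omega_{F\cap F(\fp)})_{\fp}.
 \label{eq:local}
\end{equation}
Third, let \(F\) have rank \(m\), and choose coordinates so that
\(x_1,\ldots,x_m\) span the forms \(\alpha_H\), \(H\in F\). Put
\(S'=\KK[x_1,\ldots,x_m]\). For \(G\subseteq F\), let \(\Omega'_G\) be
the module of logarithmic forms of \(G\) in these \(m\) variables. Then
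\begin{equation}
 \Omega_G=(\Omega'_G\otimes_{S'}S)\oplus S\,dx_{m+1}\oplus\cdots
 \oplus S\,dx_\ell .
 \label{eq:product}
\end{equation}
Passing to these \(m\) variables makes \(\A_F\) essential. It changes
neither freeness, nor the positive exponents, nor the nonzero
characteristic roots.

For a finitely generated graded \(S\)-module \(N\), we write
\[
 K(N)=(1-t)^\ell\sum_j(\dim_{\KK}N_j)\,t^j\in\mathbb Z[t,t^{-1}].
\]
The \emph{Betti degrees} of \(N\) are the degrees in which some
\(\Tor_i^S(N,\KK)\) is nonzero. They are the degrees of the basis elements
in a minimal free resolution of \(N\). Along such a resolution the least
degree of a basis element strictly increases.

A finitely generated module \(N\) over a regular local ring \(R\) is a
\(k\)-th syzygy if and only if it satisfies the condition
\[
 (S_k)\colon\qquad \depth N_{\fp}\ge\min(k,\height\fp)
 \quad\text{for every prime }\fp.
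\]
We need the following theorem of Evans and Griffith; see
\cite[Chapter 3]{evans-griffith} or \cite[Section 9.5]{bruns-herzog}.

\begin{theorem}[Order ideal theorem]
\label{thm:eg}
Let \((R,\mathfrak m)\) be a regular local ring containing a field, let
\(N\) be a finitely generated \(k\)-th syzygy, and let
\(x\in N\setminus\mathfrak mN\). Then the ideal
\(\{\varphi(x):\varphi\in\operatorname{Hom}_R(N,R)\}\) is contained in no
prime of height less than \(k\).
\end{theorem}

\section{Logarithmic forms and round flats}
\label{sec:forms}

For a family \(\mathcal I\) of flats, put
\(\Omega_{\mathcal I}=\sum_{G\in\mathcal I}\Omega_G\). Write
\(\Omega_{<F}\) for this sum over the proper subflats of \(F\).

\begin{definition}
Put \(Q_F=\Omega_F/\Omega_{<F}\). A flat \(F\) is \emph{active} if
\(Q_F\ne0\).
\end{definition}

The empty flat is active, and \(Q_\varnothing\) is free on
\(dx_1,\ldots,dx_\ell\). If \(\rk F=m\ge1\), then \eqref{eq:product} gives
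\(Q_F=Q'_F\otimes_{S'}S\), where \(Q'_F\) is the corresponding quotient in
\(m\) variables. In particular, activity of \(F\) does not depend on the
ambient space. By \eqref{eq:local}, the module \(Q'_F\) vanishes at every
prime other than \(S'_+\), so it has finite length. Hence, for active
\(F\), we have \(\pd Q_F=\rk F\), and the only associated prime of \(Q_F\)
is \(\fp_F=(\alpha_H:H\in F)\).

\begin{lemma}
\label{lem:filtration}
Let \(\mathcal I\) be a family of flats closed under passing to subflats.
Then \(\Omega_{\mathcal I}\) has a graded filtration whose factors are the
modules \(Q_F\), \(F\in\mathcal I\), each occurring once.
\end{lemma}

\begin{proof}
Let \(F\) be maximal in \(\mathcal I\), and put
\(\mathcal J=\mathcal I\setminus\{F\}\). By induction it suffices to show
that the natural surjection
\(Q_F\to\Omega_{\mathcal I}/\Omega_{\mathcal J}\) is injective. Its kernel
is
\[
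 N=(\Omega_F\cap\Omega_{\mathcal J})/\Omega_{<F}.
\]
Let \(\fp=\fp_F\), so that \(F(\fp)=F\). Maximality of \(F\) gives
\(G\cap F\subsetneq F\) for every \(G\in\mathcal J\). Therefore
\eqref{eq:local} yields
\((\Omega_{\mathcal J})_{\fp}\subseteq(\Omega_{<F})_{\fp}\), and
\(N_{\fp}=0\). Since \(Q_F\) has no associated prime other than \(\fp\),
its submodule \(N\) is zero.
\end{proof}

In particular, \(K(\Omega_F)=\sum_{G\subseteq F}K(Q_G)\), and M\"obius
inversion gives
\begin{equation}
 K(Q_F)=\sum_{G\subseteq F}\mu(G,F)\,K(\Omega_G).
 \label{eq:mobius}
\end{equation}
Also, \(\pd\Omega_{\mathcal I}\) is at most the largest rank of an active
flat in \(\mathcal I\).

\begin{lemma}
\label{lem:depth}
If \(N\subseteq\Omega_F\) is a nonzero submodule, then every minimal prime
of the support of \(\Omega_F/N\) has height at most \(\pd N+1\).
\end{lemma}

\begin{proof}
Suppose that such a prime \(\fp\) has height at least \(\pd N+2\). The
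Auslander--Buchsbaum formula gives \(\depth N_{\fp}\ge2\), and
\(\depth(\Omega_F)_{\fp}\ge1\) because \(\Omega_F\) is torsion-free. So
\((\Omega_F/N)_{\fp}\) has positive depth. This is impossible, since it is
nonzero and of finite length.
\end{proof}

\begin{lemma}
\label{lem:chain}
An active flat of rank \(m\ge1\) contains an active flat of rank \(m-1\).
\end{lemma}

\begin{proof}
Let \(F\) be such a flat. The prime \(\fp_F\) has height \(m\) and is
minimal in the support of \(Q_F\). Lemma~\ref{lem:depth} gives
\(\pd\Omega_{<F}\ge m-1\). By Lemma~\ref{lem:filtration}, some proper
subflat of \(F\) of rank at least \(m-1\) is active.
\end{proof}

So far no freeness has been assumed. The next lemma is the counterpart for
forms of the exact sequence of derivation modules used by Liang and Wang
\cite[proof of Theorem 1.3(1)]{liang-wang}.

\begin{lemma}
\label{lem:round}
If \(F\) is active and \(\A_F\) is free, then \(F\) is round and
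\(|F|\ge\binom{\rk F+1}{2}\).
\end{lemma}

\begin{proof}
Suppose that \(F=F_1\cup F_2\) with \(F_1,F_2\) proper subflats, and put
\(T=F_1\cap F_2\). At a prime \(\fp\) of height one, the flat \(F(\fp)\)
has at most one element. So \eqref{eq:local} shows that
\(\Omega_{F_1}\cap\Omega_{F_2}\) and \(\Omega_T\) agree at \(\fp\). Since
\(\Omega_T\) is reflexive, it follows that
\(\Omega_{F_1}\cap\Omega_{F_2}=\Omega_T\). With
\(N=\Omega_{F_1}+\Omega_{F_2}\), we obtain an exact sequence
\[
 0\longrightarrow\Omega_T\longrightarrow\Omega_{F_1}\oplus\Omega_{F_2}
 \longrightarrow N\longrightarrow0 .
\]
The first two modules are free, so \(\pd N\le1\).

As \(F\) is active, \(N\ne\Omega_F\). Choose a minimal prime \(\fp\) of
the support of \(\Omega_F/N\). By Lemma~\ref{lem:depth} it has height at
most two, so \(G=F\cap F(\fp)\) has rank at most two. If \(G\) lies in
\(F_1\) or \(F_2\), then \(\Omega_G\subseteq N\). Otherwise \(G\) is the
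union of two proper subflats, and simplicity forces \(G=\{H_1,H_2\}\) with
\(H_i\in F_i\). Then \(\Omega_G\) is generated by the two forms
\(d\alpha_{H_i}/\alpha_{H_i}\) and the polynomial forms, and again
\(\Omega_G\subseteq N\). In both cases \eqref{eq:local} gives
\((\Omega_F)_{\fp}=N_{\fp}\), a contradiction. Thus \(F\) is round.

We prove the inequality by induction on \(m=\rk F\), the case \(m=0\)
being trivial. By Lemma~\ref{lem:chain}, there is an active
\(G\subset F\) of rank \(m-1\). The closure of \(F\setminus G\) must be
\(F\), since \(F\) is round. Hence \(|F\setminus G|\ge m\), and
\(|F|\ge\binom m2+m\).
\end{proof}

\begin{lemma}
\label{lem:degrees}
Suppose that \(\A_F\) is free, and let \(\Sigma\) be a finite set of
positive integers containing the positive exponents of \(\A_G\) for all
\(G\subseteq F\). Then every Betti degree of \(Q_F\) has the form \(-d\)
with \(d\in\Sigma\cup\{0\}\). If \(F\) is active, then
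\(\rk F\le|\Sigma|\).
\end{lemma}

\begin{proof}
By induction on the rank and Lemma~\ref{lem:filtration}, the Betti degrees
of \(\Omega_{<F}\) have the stated form. So do those of the free module
\(\Omega_F\). The long exact sequence of \(\Tor\) proves the first
assertion. If \(F\) is active, the minimal resolution of \(Q_F\) has
length \(\rk F\), and hence involves at least \(\rk F+1\) different
degrees. This proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Choose a minimal flat \(F\) for which \(d\) is an exponent of \(\A_F\),
and put \(m=\rk F\). Lemmas~\ref{lem:filtration} and~\ref{lem:degrees}
show that \(-d\) is not a Betti degree of \(\Omega_{<F}\). But
\(\Omega_F\) has a minimal generator of degree \(-d\). It follows that
\(Q_F\), and hence \(Q'_F\), has a minimal generator of degree \(-d\). In
particular \(F\) is active.

Let \(\delta\ge-d\) be the top degree of the finite-length module
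\(Q'_F\). The Koszul complex identifies \(\Tor_m^{S'}(Q'_F,\KK)\) with the
socle of \(Q'_F\), shifted up by \(m\). So \(\delta+m\) is a Betti degree
of \(Q_F\), and Lemma~\ref{lem:degrees} gives \(\delta+m\le0\). Therefore
\(m\le d\). Repeated use of Lemma~\ref{lem:chain} produces a chain of
active flats \(F_1\subset\cdots\subset F_m=F\) with \(\rk F_i=i\), and
Lemma~\ref{lem:round} applies to each of them.
\end{proof}

\section{A splitting criterion for locally free modules}
\label{sec:syz}

We first record a standard consequence of the order ideal theorem.

\begin{lemma}
\label{lem:independent}
Let \(R\) be a regular local ring containing a field, and let \(N\) be a
finitely generated module satisfying \((S_k)\). Any set of at most \(k\)
members of a minimal generating set of \(N\) is linearly independent over
\(R\).
\end{lemma}

\begin{proof}
We use induction on \(k\), and may assume \(k\ge1\). Let \(x\) be one of
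the chosen generators. By Theorem~\ref{thm:eg}, at every prime \(\fp\) of
height less than \(k\) the element \(x\) generates a nonzero free summand
of the free module \(N_{\fp}\). Thus \(Rx\cong R\), and \(N/Rx\) is free
at these primes. If \(\height\fp\ge k\), then
\[
 \depth(N/Rx)_{\fp}\ge\min(\depth N_{\fp},\height\fp-1)\ge k-1 .
\]
Hence \(N/Rx\) satisfies \((S_{k-1})\). The images of the remaining chosen
generators are independent in \(N/Rx\) by induction.
\end{proof}

\begin{proposition}
\label{prop:split}
Let \(s,\tau\ge2\) be integers with \(\ell>\tau(s-1)\). Let \(N\) be a
finitely generated graded \(S\)-module with the following properties.
\begin{enumerate}
\item \(N_{\fp}\) is free for every prime \(\fp\ne S_+\), and
\(\pd N\le s\).
\item \(N\) has at most \(\tau+1\) different Betti degrees.
\item The coefficients of \(K(N)\) are nonnegative, and their sum is at
most \(\ell-1\).
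\end{enumerate}
Then \(N\) is free.
\end{proposition}

\begin{proof}
Put \(k=\ell-s\). The assumption on \(\ell\) says that
\begin{equation}
 k\ge(\tau-1)(s-1).
 \label{eq:k}
\end{equation}
Let \(\cdots\to P_2\to P_1\to P_0\to N\) be the minimal free resolution,
with fixed homogeneous bases, and let \(Z=\ker(P_0\to N)\). After
localization at \(S_+\), property (1) shows that \(N\) satisfies \((S_k)\)
and \(Z\) satisfies \((S_{k+1})\). By Lemma~\ref{lem:independent}, any
\(k\) or fewer basis elements of \(P_0\) have independent images in \(N\),
and any \(k+1\) or fewer basis elements of \(P_1\) have independent images
in \(Z\).

Choose integers \(j_0<\cdots<j_\tau\) that include all Betti degrees of
\(N\). Let \(g_i\) and \(b_i\) count the basis elements of degree at most
\(j_i\) in \(P_0\) and \(P_1\), respectively. For \(i<\tau\) we have the
following implication.
\begin{equation}
 b_i\le k+1\quad\Longrightarrow\quad
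 \text{no \(P_q\) with \(q\ge2\) has a basis element of degree at most
 \(j_{i+1}\).}
 \label{eq:implication}
\end{equation}
Indeed, by minimality, such an element of \(P_2\) would give a nonzero
relation among the \(b_i\) generators of \(Z\) of degree at most \(j_i\).
The case \(q>2\) follows because least degrees increase with \(q\).

We claim that
\begin{equation}
 b_i\le i(s-1)\qquad(0\le i\le\tau-1).
 \label{eq:claim}
\end{equation}
Minimality gives \(b_0=0\). Let \(1\le i\le\tau-1\), and assume the claim
for \(i-1\). By \eqref{eq:k} and \eqref{eq:implication}, only \(P_0\) and
\(P_1\) contribute to the coefficients of \(K(N)\) in degrees at most
\(j_{i-1}\). Property (3) therefore gives
\[
 g_{i-1}-b_{i-1}\le\ell-1 .
\]
Let \(P'\subseteq P_0\) be spanned by the \(g_{i-1}\) basis elements of
degree at most \(j_{i-1}\). Its image in \(N\) has rank at least
\(\min(g_{i-1},k)\). Consequently
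\[
 \operatorname{rank}(Z\cap P')\le\max(0,g_{i-1}-k)
 \le b_{i-1}+s-1\le i(s-1).
\]
The \(b_i\) generators of \(Z\) of degree at most \(j_i\) lie in \(P'\),
again by minimality. Any \(\min(b_i,k+1)\) of them are independent, so
\[
 \min(b_i,k+1)\le i(s-1)\le k .
\]
This proves \eqref{eq:claim}. Applying \eqref{eq:implication} with
\(i=\tau-1\), we conclude that \(P_2=0\).

Suppose that \(P_1\ne0\), and let \(u\) be a basis element of \(P_1\) of
least degree \(j\). The number of basis elements of \(P_0\) of degree less
than \(j\) is the sum of the coefficients of \(K(N)\) in those degrees. It
is therefore at most \(\ell-1\). So the image of \(u\) in \(P_0\) has at
most \(\ell-1\) nonzero coordinates, all in \(S_+\). By Krull's height
theorem they lie in a prime \(\fp\ne S_+\). On the other hand,
\(N_{\fp}\) is free, so the injection \(P_1\to P_0\) splits at \(\fp\),
and some coordinate of the image of \(u\) lies outside \(\fp\). This
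contradiction shows that \(P_1=0\).
\end{proof}

\begin{remark}
The bound \(\ell-1\) in (3) is sharp. The module
\[
 N=\bigl(S^\ell/S(x_1,\ldots,x_\ell)\bigr)\oplus S(-1)
\]
has \(K(N)=\ell\) and satisfies (1) and (2) with \(s=\tau=2\), but it is
not free when \(\ell\ge3\). For arrangements we gain the needed unit by
splitting off the dual of the Euler derivation.
\end{remark}

\section{Freeness of arrangements with real characteristic roots}
\label{sec:main}

The link between the characteristic roots and the filtration is the
following identity, which holds for every arrangement.

\begin{lemma}
\label{lem:moments}
If \(f\in\mathbb C[t]\) has degree less than \(\rk E\), then
\[
 \sum_F\mu(F,E)\sum_{\lambda\in R(F)}f(\lambda)=0 .
\]
\end{lemma}

\begin{proof}
For a flat \(G\), let \(u_G\) be the function on flats that takes the
value \(1\) at \(F\) if \(G\subseteq F\), and \(0\) otherwise. Let \(U_k\)
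be the span of the functions \(u_G\) with \(\rk G\le k\). Since
\(u_Gu_{G'}=u_{G\vee G'}\), we have \(U_jU_k\subseteq U_{j+k}\).

As a function of \(F\), the \(k\)-th elementary symmetric function of
\(R(F)\) equals
\[
 (-1)^k\sum_{\rk G=k}\mu(\varnothing,G)\,u_G\in U_k .
\]
By Newton's identities the \(k\)-th power sum of \(R(F)\) lies in \(U_k\)
as well. For \(k=0\) it is the constant \(\ell\). Finally,
\(\sum_F\mu(F,E)u_G(F)=0\) whenever \(G\ne E\).
\end{proof}

We can now pass from the proper localizations to the whole arrangement.

\begin{theorem}
\label{thm:step}
Let \(\A\) be an essential, locally free arrangement of rank \(\ell\). Let
\(\Sigma\) be a set of \(\tau\ge2\) positive integers containing the
positive exponents of all proper localizations. Let \(s\ge3\) be an
integer such that every active proper flat has rank at most \(s\), and
assume that
\[
 \ell>\tau(s-1).
\]
For \(d\in\Sigma\cup\{0\}\), put
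\[
 c_d=\sum_{\rk F\le s}\ \sum_{G\subseteq F}\mu(G,F)\,m_d(G).
\]
The following are equivalent.
\begin{enumerate}
\item \(\A\) is free.
\item All roots of \(\chi(\A,t)\) are real.
\item \(c_1\ge1\), and \(c_d\ge0\) for every \(d\in\Sigma\cup\{0\}\).
\end{enumerate}
When they hold, all exponents of \(\A\) lie in \(\Sigma\).
\end{theorem}

\begin{proof}
The assumptions give \(\ell>2\tau\) and \(\ell\ge2s-1\ge s+2\). Also
\(1\in\Sigma\), because the rank-one flats are proper.

No flat of rank \(\ell-1\) is active, so \(Q_E=0\) by
Lemma~\ref{lem:chain}. Lemma~\ref{lem:filtration} then shows that
\(\Omega_E\) is filtered by the modules \(Q_F\) with \(\rk F\le s\). Hence
\(\pd\Omega_E\le s\). By Lemma~\ref{lem:degrees}, the Betti degrees of
\(\Omega_E\) have the form \(-d\) with \(d\in\Sigma\cup\{0\}\).

For a proper flat \(G\), the factorization theorem gives
\(K(\Omega_G)=\sum_dm_d(G)t^{-d}\). Summing \eqref{eq:mobius} over the
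flats of rank at most \(s\), we obtain
\begin{equation}
 K(\Omega_E)=\sum_{d\in\Sigma\cup\{0\}}c_d\,t^{-d}.
 \label{eq:K}
\end{equation}
Equation \eqref{eq:mobius} for \(F=E\), where \(Q_E=0\), gives a second
expression for the same coefficients:
\[
 c_d=-\sum_{G\ne E}\mu(G,E)\,m_d(G).
\]
Comparison with Lemma~\ref{lem:moments} yields
\begin{equation}
 \sum_{\lambda\in R(E)}f(\lambda)=\sum_{d\in\Sigma\cup\{0\}}c_d\,f(d)
 \qquad\text{whenever }\deg f<\ell .
 \label{eq:moments}
\end{equation}

The factorization theorem shows that (1) implies (2). Assume (2). The
matroid \(M=M(\A)\) is loopless, so its Tutte polynomial gives
\((-1)^\ell\chi(\A,t)=T_M(1-t,0)>0\) for real \(t<1\). Thus
\(R(E)\subseteq[1,\infty)\). The polynomial
\[
 f(t)=t(t-1)\prod_{d\in\Sigma\setminus\{1\}}(t-d)^2
\]
has degree \(2\tau<\ell\), vanishes on \(\Sigma\cup\{0\}\), and is
positive on \([1,\infty)\setminus\Sigma\). By \eqref{eq:moments}, every
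root of \(\chi(\A,t)\) lies in \(\Sigma\). Now apply \eqref{eq:moments} to
the Lagrange interpolation polynomials of \(\Sigma\cup\{0\}\), which have
degree \(\tau\). This gives \(c_d=m_d(E)\ge0\) for each \(d\). Moreover
\(c_1\ge1\), since \(\chi(\A,1)=0\). Hence (2) implies (3).

Assume (3). Evaluation at the Euler derivation is a map
\(\Omega_E\to S\) that sends \(d\alpha_H/\alpha_H\) to \(1\) for every
\(H\in\A\). If \(N\) is its kernel, then \(\Omega_E\cong S(1)\oplus N\).
By \eqref{eq:K}, the polynomial \(K(N)=K(\Omega_E)-t^{-1}\) has
nonnegative coefficients. Their sum is \(\ell-1\), the rank of \(N\). As a
summand of \(\Omega_E\), the module \(N\) has projective dimension at most
\(s\) and at most \(\tau+1\) Betti degrees. If \(\fp\ne S_+\), then
\(F(\fp)\) is proper because \(\A\) is essential, so \(N_{\fp}\) is free
by \eqref{eq:local}. Proposition~\ref{prop:split} shows that \(N\) is
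free. Thus (3) implies (1).

The last assertion was obtained in the proof that (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Localizations of a free arrangement are free and have integer
characteristic roots, so (1) implies (2). Assume (2). We prove by
induction on \(\rk F\) that \(\A_F\) is free with positive exponents in
\(\Sigma\). For \(\rk F\le\tau(\tau-1)\) this is the hypothesis. For
larger rank, make \(\A_F\) essential. By induction it is locally free, and
its proper localizations have their positive exponents in \(\Sigma\). By
Lemma~\ref{lem:degrees}, its active proper flats have rank at most
\(\tau\). Theorem~\ref{thm:step}, with \(s=\tau\), completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Again (1) implies (2). Assume (2), let \(F\) be a flat of rank greater
than \(r^3/2\), and suppose inductively that all proper subflats of \(F\)
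define free arrangements.

No proper subflat of \(F\) of rank at least \(r\) is active. Otherwise
Lemma~\ref{lem:chain} would give an active proper subflat of rank \(r\),
and by Lemma~\ref{lem:round} it would have at least \(\binom{r+1}{2}\)
elements.

Let \(d\) be a positive exponent of a proper localization of \(\A_F\). By
Theorem~\ref{thm:round} and the density hypothesis, \(d\) is an exponent
of \(\A_G\) for some \(G\subset F\) of rank less than \(r\). The exponents
of \(\A_G\) sum to \(|G|\), and \(G\) lies in a flat of rank \(r\). Hence
\(d\le|G|<\binom{r+1}{2}\).

Take \(\tau=\binom{r+1}{2}\), \(\Sigma=\{1,\ldots,\tau\}\), and
\(s=r-1\ge3\). Then
\[
 \tau(s-1)=\frac{r(r+1)(r-2)}{2}<\frac{r^3}{2}<\rk F .
\]
Theorem~\ref{thm:step}, applied to the essentialization of \(\A_F\), shows
that \(\A_F\) is free.
\end{proof}

\section{Consequences and a nonsupersolvable example}
\label{sec:cons}

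Call a matroid a \emph{minimal counterexample} if it is the underlying
matroid both of a free arrangement \(\A\) and of a locally free
arrangement \(\B\) that is not free. We allow \(\A\) and \(\B\) to be
defined over different fields. Every failure of Terao's conjecture
produces a minimal counterexample over the same field, by localizing at a
minimal nonfree flat. Hence the conjecture holds over a given field, for a
class of matroids closed under restriction to flats, if it holds for the
minimal counterexamples in the class.

\begin{corollary}
\label{cor:terao}
Let \(M\) be a minimal counterexample of rank \(\ell\).
\begin{enumerate}
\item If \(\tau\) is the number of distinct positive characteristic roots
of the proper flats of \(M\), then \(\ell\le\max\{6,\tau(\tau-1)\}\).
\item For every \(r\ge4\) with \(r^3<2\ell\), some rank-\(r\) flat of
\(M\) has at least \(\binom{r+1}{2}\) elements.
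\end{enumerate}
\end{corollary}

\begin{proof}
Since \(\A\) is free, \(\B\) is hereditarily real-rooted. If (1) failed,
Theorem~\ref{thm:main} would show that \(\B\) is free; here we enlarge the
set of roots to three elements if necessary. If (2) failed,
Theorem~\ref{thm:sparse} would give the same conclusion.
\end{proof}

\begin{corollary}
\label{cor:minor}
Let \(\mathcal M\) be a minor-closed class of matroids that omits some
\(U_{2,k}\) and some graphic matroid. There is an integer \(n\), depending
only on \(\mathcal M\), with the following properties.
\begin{enumerate}
\item An arrangement over any field whose matroid lies in \(\mathcal M\)
is free if and only if it is hereditarily real-rooted and its
localizations with at most \(n\) hyperplanes are free.
\item Every minimal counterexample in \(\mathcal M\) has at most \(n\)
elements. In particular, there are only finitely many.
\end{enumerate}
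\end{corollary}

\begin{proof}
Geelen and Whittle proved that there is an integer \(c\) such that every
simple member of \(\mathcal M\) of rank \(m\) has at most \(cm\) elements
\cite{geelen-whittle}; this is the linear case of the growth rate theorem
\cite{gkw}. Put \(r=\max\{4,2c\}\), so that \(cr<\binom{r+1}{2}\), and put
\(n=cr^3/2\). A flat of rank at most \(r^3/2\) has at most \(n\) elements,
so (1) follows from Theorem~\ref{thm:sparse}. If a minimal counterexample
had more than \(n\) elements, (1) would show that \(\B\) is free. This
proves (2).
\end{proof}

Over a finite field, (1) describes the free arrangements with matroid in
\(\mathcal M\) by hereditary real-rootedness and a finite list of
forbidden localizations. This applies, for example, to the matroids over
\(\FF_q\) with no \(M(K_m)\)-minor, for any \(q\) and \(m\).

\begin{remark}
The roots must be controlled in every rank. Let \(\A\) consist of
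\(\ell+1\) hyperplanes in general position in \(\KK^\ell\), with
\(\ell\ge3\). All proper localizations are Boolean, but \(\A\) is not
free. For large \(\ell\), condition (3) of Theorem~\ref{thm:step} detects
this through the values \(c_1=\ell+1\) and \(c_0=-1\).
\end{remark}

\begin{remark}[A nonsupersolvable family]
Theorem~\ref{thm:main} applies, with a fixed \(\tau\), to nonsupersolvable
arrangements of arbitrarily large rank and exponents. The following family
extends examples of DiPasquale \cite{dipasquale}. Let \(k\ge4\) and
\(n\ge2\), and let \(g_1,\ldots,g_k\) be complex \(n\)-th roots of unity
whose product is not \(1\). With indices modulo \(k\), put
\(\alpha_i=x_i-g_ix_{i+1}\), and let \(\A\) be defined by
\[
 z\prod_{i=1}^k(x_i^n-z^n)\prod_{i=1}^k\alpha_i .
\]
For each \(j\), the equations \(h_{i,j}-g_ih_{i+1,j}=\delta_{ij}\alpha_j\)
have a unique solution in linear forms. The Euler derivation and the \(k\)
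derivations \(\sum_i(x_i^n-z^n)h_{i,j}\,\partial/\partial x_i\) are
logarithmic, and their determinant is a nonzero multiple of the defining
polynomial. By Saito's criterion, \(\A\) is free with exponents
\((1,n+1,\ldots,n+1)\).

At a nonzero point with \(z=0\), the indices \(i\) with \(x_i=0\) form a
union of paths in the \(k\)-cycle. Adding their variables one at a time
shows that the localization is supersolvable, with positive exponents in
\(\{1,n,n+1\}\). At a point with \(z\ne0\), the matroid of the
localization is a direct sum of cycle matroids of fans and single edges,
and the positive exponents lie in \(\{1,2\}\). So we may take
\(\Sigma\supseteq\{1,2,n,n+1\}\) with \(\tau=4\), whatever \(k\) and \(n\)
are. No rank-two flat has \(n+2\) elements, so \(\A\) is not
supersolvable. Supersolvable arrangements are free over every field.
Hence, for \(k\ge12\), Theorem~\ref{thm:main} shows that every realization
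of \(M(\A)\), over any field, is free.
\end{remark}

\end{document}
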